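# Sharp onset of fragmented superradiance for two-component bosons in a cavity: threshold, occupations and polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ trapped one-dimensional bosons whose two components are Raman-coupled by a pumped optical cavity. Few-orbital simulations indicate that this superradiant gas fragments at strong pumping. We prove this for the continuum many-body Hamiltonian, with no orbital truncation or tight-binding approximation, and determine the threshold exactly to leading order in $N$. Let $S$ be the tunneling action of the self-organized lattice, which grows linearly with the pump amplitude. For $S<(2-\epsilon)\ln N$ the gas is completely condensed. For $S>(2+\epsilon)\ln N$ no orbital holds more than a quarter of the atoms asymptotically, and the number of fragments grows as $S^{1/6}$ with an explicit prefactor. The strongly pumped state is nearly unpolarized, contrary to the earlier numerical finding.

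## I. Introduction

A transversely pumped Bose–Einstein condensate in a cavity organizes into a lattice created by its own scattered light [1]. At stronger pumping the coherence between the wells is lost [2]. If the scattering also flips an internal state, density and spin order together, as proposed in Ref. [3] and observed in Ref. [4].

The loss of coherence appears as *fragmentation*: the reduced one-body density matrix (RDM) has several large eigenvalues [5]. Lode and Bruder found fragmented superradiance numerically for one component [6]. Lode *et al.* [7] treated two components, with $N=100$ atoms in three or four orbitals, and reported fragmentation together with a polarization above 99%.

Lin *et al.* [8] later identified the single-component effect with a superfluid–Mott transition. From a Bose–Hubbard model with Gaussian orbitals they estimated that its threshold shifts logarithmically with $N$. Simulations have since been compared with experiment [9], and spinor cavity lattice models have been studied in mean-field theory [10]. All these results rely on a restricted set of orbitals or on a lattice model.

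Mathematically, the closest results concern a double well with tunneling amplitude $J$ and coupling of order $1/N$. The two-mode model predicts fragmentation at $J\sim N^{-2}$ [11]. For the full Hamiltonian, Rougerie and Spehner [12] and Olgiati, Rougerie and Spehner [13] obtained the energy up to $o(1)$ and proved that the number variance in a well is $o(N)$. This does not decide between condensation and fragmentation, which compete on the energy scale $1/N$. A change in the type of condensation was recently proved for a random continuum model [14]. To our knowledge, the $N^{-2}$ threshold has not been derived from a continuum Hamiltonian.

Here we prove both sides of this threshold for the self-consistent model of Ref. [7]. We also bound the whole distribution of natural occupations and compute the limiting polarization.

Section II defines the model and describes the method. Section III gives the results and Sec. IV discusses their scope. The appendices prove the two theorems.

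## II. System and Method

In the units of Ref. [7], with cavity wave number $k$ and projectors $1_\xi$ on the components $\xi=\uparrow,\downarrow$,

$$H=\sum_{i=1}^N h_i+\sum_{i<l}\sum_\xi \lambda_\xi\,1^{(i)}_\xi 1^{(l)}_\xi\,\delta(x_i-x_l),\tag{1}$$

$$h=-\tfrac12\partial_x^2+\tfrac12x^2+\tilde\delta\,1_\downarrow+|\alpha|^2\cos^2(kx)\sum_\xi U_\xi1_\xi+2\eta\,\mathrm{Re}\,\alpha\,\cos(kx)\,\sigma_x .$$

Here $\eta$ is the pump strength. The classical cavity field is stationary when

$$\alpha=-\frac{\eta N\theta}{\Delta-i\kappa},\qquad \theta=\langle\sigma_x\cos kx\rangle,\qquad \Delta=-\Delta_c+N\sum_\xi U_\xi\langle 1_\xi\cos^2kx\rangle,\tag{2}$$

with averages taken per atom. We use the standard dispersive shift and regard the extra factor $|\alpha|^2$ in Eq. (9) of Ref. [7] as a misprint.

As in Ref. [8], we keep $g_\xi=N\lambda_\xi>0$ and $u_\xi=NU_\xi$ fixed when $N$ varies. We also fix $k,\tilde\delta,\kappa$ and $\Delta_c<0$, and assume $|u_\xi|\le|\Delta_c|/5$.

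A *superradiant ground state* is a ground state $\Psi$ of (1) that satisfies (2) with $|\theta|\ge\theta_0$, where $\theta_0\in(0,\frac12]$ is arbitrary but fixed. Conjugation with $\sigma_z$ lets us take $\theta>0$. Our observables are the fraction $P_\uparrow$ of $\uparrow$ atoms, the eigenvalues $n_1\ge n_2\ge\dots$ of the RDM, and the fragmentation $F=1-n_1/N$.

By (2), the cavity potential equals $D\,\mathsf v(x)$, where

$$\mathsf v=-\sigma_x\cos kx+(\gamma_0+\gamma_1\sigma_z)\cos^2kx,\qquad D=\frac{2\eta^2N\theta\Delta}{\Delta^2+\kappa^2},\qquad \gamma_0\pm\gamma_1=\frac{u_{\uparrow,\downarrow}\,\theta}{2\Delta}.\tag{3}$$

The lower eigenvalue of $\mathsf v$ is

$$v(x)=\gamma_0\cos^2kx-|\cos kx|\sqrt{1+\gamma_1^2\cos^2kx}.$$

Since $|\gamma_0\pm\gamma_1|\le\frac18$, its minima are all the antinodes $z_j=j\pi/k$. The well frequency and the action between adjacent wells are

$$\omega=\sqrt{Dv''(0)},\qquad S=\int_0^{\pi/k}\sqrt{2D[v(x)-v(0)]}\,dx.\tag{4}$$

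Both are of order $\eta\sqrt N$.

Our method avoids expanding the energy to order $1/N$. To prove condensation, we weakly measure the relative phase of two wells in the exact ground state and then rotate that phase. The measurement costs about $1/N$, while the rotation gains about $Ne^{-S}$ unless the phase is already locked. To prove fragmentation, we extract the charging energy of a well from an exact sum rule and show that it freezes the well populations.

Throughout, $C$ and $c$ are positive constants that depend only on the fixed parameters.

## III. Polarization, Condensation and Fragmentation at Strong Pumping

### A. Cavity field and polarization

**Proposition.** *Superradiant ground states exist for large $\eta\sqrt N$. As $\eta\sqrt N\to\infty$, all of them satisfy, uniformly in $N$,*

$$\theta\to\frac1{\cosh\tau},\qquad P_\uparrow\to P_*=\frac{1-\tanh\tau}2,\qquad \tanh2\tau=\frac{u_\uparrow-u_\downarrow}{2|\Delta_c|+u_\uparrow+u_\downarrow}.\tag{5}$$

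*Proof.* A product of Gaussians in the central well has energy at most $Dv(0)+C\omega$ per atom. Every ground state therefore obeys $\langle\mathsf v-v(0)\rangle\le C/\omega$. The matrix $\mathsf v-v(0)\ge0$ has a kernel only at the antinodes, so the atoms concentrate there in the lower eigenvector. Writing $\gamma_1=\sinh t$, we obtain up to $o(1)$

$$\theta=\frac1{\cosh t},\qquad\langle\sigma_z\rangle=-\tanh t,\qquad 2\Delta=2|\Delta_c|+u_\uparrow+u_\downarrow-(u_\uparrow-u_\downarrow)\tanh t .$$

Inserting these into $\gamma_1=(u_\uparrow-u_\downarrow)\theta/4\Delta$ gives $t\to\tau$.

For existence, take $(\theta,\Delta)\in[\frac12,1]\times[\frac45|\Delta_c|,\frac65|\Delta_c|]$ and build $H$ from (3). Map this point to the set of values that (2) assigns to the ground states of $H$. The set is convex by the Toeplitz–Hausdorff theorem and lies in the rectangle by the estimate above. The graph is closed, so Kakutani's theorem gives a fixed point. ∎

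Equations (3)–(5) determine the limit $s_*=\lim S/(\eta\sqrt N)$. We define the threshold pump by

$$\eta_F=\frac{2\ln N}{s_*\sqrt N}=\frac{1+\sqrt2}{4}\,k\sqrt{\frac{\Delta_c^2+\kappa^2}{N|\Delta_c|}}\;\ln N\,\Big[1+O\Big(\frac{\max|u_\xi|}{|\Delta_c|}\Big)\Big].\tag{6}$$

The second form uses $\int_0^\pi\sqrt{1-|\cos t|}\,dt=4(\sqrt2-1)$.

The parameters of Ref. [7] are $N=100$, $k=4.9$, $\Delta_c=-42992$, $\kappa=5555$, $u_{\uparrow,\downarrow}=200,100$ and $g_{\uparrow,\downarrow}=9.75,10$. They give $P_*=0.4997$. This agrees with the staggered $\sigma_x$ order described in Ref. [4], but not with the polarization reported in Ref. [7].

The disagreement persists at $N=100$. For $U_\xi\ge0$, the energy per atom is at least $-D\theta+\min(\tilde\delta,0)$. Comparison with a product of $\sigma_x$-polarized Gaussians of frequency $\omega_0=k\sqrt D$ gives

$$\theta\ge1-\gamma_0-\frac1D\Big[\frac{\omega_0}2+\frac1{4\omega_0}+\frac{|\tilde\delta|}2+\frac{g_\uparrow+g_\downarrow}8\sqrt{\frac{\omega_0}{2\pi}}\Big].\tag{7}$$

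In addition $(2P_\uparrow-1)^2+\theta^2\le1$, because $\sigma_x$ and $\sigma_z$ anticommute.

Reference [7] does not quote $\tilde\delta$. For any $|\tilde\delta|\le10$, Eq. (7) gives $\theta>0.21$ when $D\ge30$, and hence $P_\uparrow<0.99$. A 99% polarization thus cannot coexist with a lattice deeper than 2.5 recoil energies. At $\eta=600$, Eq. (3) gives $D\ge1639\,\theta$. Three applications of (7) then show that every solution with $\theta\ge0.02$ has $\theta>0.91$ and $P_\uparrow<0.71$.

### B. Below the threshold

**Theorem 1.** *Assume $\tilde\delta\neq0$ or $u_\uparrow\ne u_\downarrow$, and fix $\epsilon>0$. If $\eta\sqrt N\to\infty$ with $\eta\le(1-\epsilon)\eta_F$, then $F\to0$ for every superradiant ground state.*

Adjacent wells carry almost opposite spins, and the assumption provides a spin flip between them. Some such assumption is needed. If the two components are fully equivalent, $H$ commutes with $\prod_i\sigma_x^{(i)}$, and a ground state of definite parity has no coherence between the two eigenstates of $\sigma_x$.

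### C. Above the threshold

Define the charging energy and the number of populated wells by

$$E_C=\frac{g_\uparrow P_*^2+g_\downarrow(1-P_*)^2}{N}\sqrt{\frac\omega{2\pi}},\qquad M_*=\Big(\frac{12k^2NE_C}{\pi^2}\Big)^{1/3}\asymp S^{1/6}.\tag{8}$$

**Theorem 2.** *(a) Fix $\epsilon>0$ and let $N\to\infty$ with $\eta\ge(1+\epsilon)\eta_F$ and $S\le N$. Every superradiant ground state satisfies $F\ge\frac34-o(1)$. For $0\le\zeta\le1$,*

$$\tfrac14(1-\zeta)^2(2+\zeta)-o(1)\ \le\ \frac1N\sum_{i>\zeta M_*}n_i\ \le\ \tfrac12(1-\zeta)^2(2+\zeta)+o(1).\tag{9}$$

*Moreover, there are integers $m_j$ such that, with probability tending to one, every well $j$ contains $m_j$ or $m_j+1$ atoms.*

*(b) If $N\ge2$ is fixed and $\eta\to\infty$, then $n_1,\dots,n_N\to1$, so that $F\to1-1/N$.*

By (9), $(1+o(1))M_*$ orbitals are necessary and sufficient to hold all but $o(N)$ atoms. Any fixed number of orbitals asymptotically misses at least half of the gas.

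For the parameters of Ref. [7], the leading-order formulas give $\eta_F\approx285$, and $M_*\approx9$ at $\eta=600$. The onset reported there is $\eta\approx250$. This comparison is only indicative, since we do not bound the corrections at $N=100$.

Both proofs also apply to a single component, for which $\mathsf v$ is a scalar and the wells are $2\pi/k$ apart. The spin-flip step of Lemma 5 and the assumption in Theorem 1 are then unnecessary. For $|u|,\kappa\ll|\Delta_c|$ the action is $S=8\sqrt D/k$, so

$$\eta_F\sqrt N=\frac k8\sqrt{2|\Delta_c|}\,\ln N.\tag{10}$$

This proves a logarithmic law of the form estimated in Eq. (17) of Ref. [8], with the exact denominator 8 in place of $\pi^2$. The two-component threshold is higher by the factor $2+\sqrt2$.

## IV. Conclusions and Outlook

The self-organized gas stays fully condensed until $S=2\ln N$ and then splits into a growing number of fragments. The criterion $J\sim N^{-2}$ therefore holds for the continuum Hamiltonian, with all bands and the self-consistent field included. Polarization does not accompany this change. Spin-resolved imaging can test Eq. (5), and the disappearance of interference peaks at different atom numbers can test Eq. (6).

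Several questions remain. The value $\frac34$ in Theorem 2 allows for many wells being degenerate between two atom numbers at once. If only $o(M_*)$ wells are, our proof gives $F\to1$ and equality in the upper bound of (9). We have not proved this for every pump strength. We also do not resolve the window around $\eta_F$ or address the $k/3$ momentum pattern of Ref. [7]. Finally, the cavity field is classical here, as in that work, so photon noise is not included.

## Appendix A: Energy and decay estimates

From now on we subtract $Dv(0)$ from $h$. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le e^{o(S)}B$. Powers of $\omega$ are thus $\lesssim1$. The second quantization of a one-body operator $A$ is $d\Gamma(A)$.

**Single wells.** Let $\Omega_j=\{|x-z_j|<\pi/2k\}$ carry Neumann conditions, and let $\tilde\Omega_j=\{|x-z_j|<3\pi/4k\}$ carry Dirichlet conditions. We use the standard harmonic approximation [15] in the following form.

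On either cell, $h-x^2/2$ plus any potential of size $o(\omega)$ has lowest eigenvalues $\omega/2+o(\omega)$ and $3\omega/2+o(\omega)$. On the length scale $\omega^{-1/2}$, its ground state $w$ converges in $H^1$ to a Gaussian times the lower eigenvector of $\mathsf v(z_j)$. The upper branch lies higher by an amount of order $D\gg\omega$ and drops out of this limit.

In particular, $N^{-1}\sum_\xi g_\xi\int|w_\xi|^4=(1+o(1))E_C$. Without the trap, all cells of one type are unitarily equivalent. First-order variational bounds then give the lowest eigenvalue of $h$ on a cell as

$$e_j=e+z_j^2/2+O\big((1+|z_j|)\,\omega^{-1/2}\big),\qquad |z_j|\le C\omega^{1/2},\tag{A1}$$

with $e$ independent of $j$.

**Hartree problem.** We treat two settings together: the line with $n=N$ atoms, and a cell $\Omega_j$ with $|z_j|\le C\omega^{1/4}$ and $1\le n\le N$ atoms. Put $\nu=n/N$.

Minimize the convex functional $\mathrm{Tr}\,h\varrho+\frac\nu2\sum_\xi g_\xi\int\varrho_{\xi\xi}(x,x)^2$ over real density matrices $\varrho$. A minimizer is supported in the ground space of its mean-field operator. That space has dimension at most two, since the mutual Wronskians of its elements vanish. Hence $\varrho=|\phi_1\rangle\langle\phi_1|+|\phi_2\rangle\langle\phi_2|$, and the normalized orbital $\phi=\phi_1+i\phi_2$ satisfies

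$$h_{\rm H}:=h+V-\mu\ge0,\qquad h_{\rm H}\phi=0,\qquad V=\sum_\xi g_\xi\rho_\xi1_\xi,\qquad\rho_\xi=\nu|\phi_\xi|^2 .$$

A Gaussian trial state gives $\|\phi'\|^2\le C\omega$. Thus $\|\phi\|_\infty^2\le C\omega^{1/2}$ and $\mu=\omega/2+o(\omega)$.

By Neumann bracketing, $h_{\rm H}$ has $O(\omega^{1/2})$ eigenvalues below $3\omega/4$. Choose $E_*\in[\omega/4,\omega/2]$ at distance at least 1 from its spectrum. Let $P$ be the spectral projector below $E_*$ and $Q=1-P$. On a cell, $P=|\phi\rangle\langle\phi|$.

Split the field operator as $\psi=\beta+a$ according to $P$ and $Q$. Define

$$K=d\Gamma(h_{\rm H}),\qquad\mathcal N=d\Gamma(Q)\le4K/\omega,\qquad\mathcal D_\xi=\beta_\xi^\dagger\beta_\xi-N\rho_\xi,$$

$$\mathcal H=H-\mu\hat N+\frac N2\sum_\xi g_\xi\int\rho_\xi^2=K+\sum_\xi\frac{g_\xi}{2N}\int:\!(\psi_\xi^\dagger\psi_\xi-N\rho_\xi)^2\!:.$$

Let $\mathcal E_m$ be the lowest eigenvalue of $\mathcal H$ for $m$ atoms. With $U=N^{-1}\sum_\xi g_\xi\int|\phi_\xi|^4$, the trial state $\phi^{\otimes m}$ gives

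$$\mathcal E_m\le\tfrac U2[(m-n)^2-m].\tag{A2}$$

The lower bound follows by completing a square, a familiar device for Bose gases [16].

**Lemma 1.** *On sectors with at most $N$ atoms,*

$$\mathcal H\ge\tfrac12K+\frac cN\sum_\xi\int\mathcal D_\xi^2-C\omega^{1/2}.$$

*Proof.* We drop the index $\xi$. Let $(f_r,\varepsilon_r)$ be the real eigenfunctions and the eigenvalues of $h_{\rm H}$. The Sobolev bound $|f(x)|^2\le C\omega^{-1/2}\langle f,(h_{\rm H}+\omega)f\rangle$ implies

$$\sum_r\frac{f_r(x)^2}{\varepsilon_r+\omega}\le C\omega^{-1/2}.$$

In particular $p(x):=[\beta(x),\beta^\dagger(x)]\le C\omega^{1/2}$.

For vectors $A(x)$ and $B$ we also have

$$\Big|\int\langle A(x),a(x)^2B\rangle\Big|^2\le C\omega^{-1/2}\langle B,KB\rangle\int\|(\mathcal N+1)^{1/2}A(x)\|^2.\tag{A3}$$

To see this, expand one factor $a(x)$ in the $f_r$ and apply the Cauchy–Schwarz inequality with weights $\varepsilon_r$. Then use $\|\int f_r\,a^\dagger A\|^2\le\int f_r^2\|(\mathcal N+1)^{1/2}A\|^2$.

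Now write $\psi^2=\beta^2+(2\beta a+a^2)$ and discard the positive square of the bracket. This gives

$$:\!(\psi^\dagger\psi-N\rho)^2\!:\ \ge\mathcal D^2-p\beta^\dagger\beta+4\,\mathrm{Re}\,(\mathcal D-p)\beta^\dagger a+2\,\mathrm{Re}\,\beta^{\dagger2}a^2-2N\rho\,a^\dagger a .$$

The mixed terms obey

$$4\,\mathrm{Re}\,\mathcal D\beta^\dagger a\ge-\tfrac12\mathcal D^2-8Np\,a^\dagger a,\qquad 2\,\mathrm{Re}\,\beta^\dagger a\le\beta^\dagger\beta+a^\dagger a.$$

Since $\int\beta^{\dagger2}\beta^2\le C\omega^{1/2}N^2$, Eq. (A3) bounds the integrated pairing term by $CN\langle K\rangle^{1/2}\langle\mathcal N+1\rangle^{1/2}$. After division by $N$, all errors are at most $C\omega^{1/2}(\mathcal N+1)+C\omega^{-1/2}K$. This is at most $\frac12K+C\omega^{1/2}$. ∎

Let $d(x)\in[0,S/2]$ be the distance to the nearest well in the metric $\sqrt{2D[v(x)-v(0)]}\,|dx|$. Set $\|f\|_\pm=\|e^{\pm d}f\|_{H^1}$. For many-body functions, weights and Sobolev norms refer to the first particle only. The next estimate uses Agmon's method [17].

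**Lemma 2.** *Let $\mathcal A=h_{\rm H}-E$ with $E\le\omega$, or let $\mathcal A=\mathcal H-\mathcal E_n$ act on functions symmetric in particles $2,\dots,n$. Then*

$$\|\Xi\|_+\lesssim\|\Xi\|+\|e^d\mathcal A\Xi\|_{H^{-1}}.$$

*Proof.* In both cases $\mathcal A\ge h_1-C\omega$. In the second case, drop the repulsion felt by particle 1, apply Lemma 1 to the others, and use $\mathcal E_n\le0$.

Put $f=(1-\omega^{-1/2})d$. Since $d'^2\ge c\omega d$,

$$\mathrm{Re}\langle e^{2f}\Xi,\mathcal A\Xi\rangle=\langle e^f\Xi,(\mathcal A-\tfrac12f'^2)e^f\Xi\rangle\ge\langle e^f\Xi,(-\tfrac12\partial^2+c\omega^{1/2}d-C\omega)e^f\Xi\rangle .$$

The potential on the right exceeds 1 except where $d\le C\omega^{1/2}$, and there $e^f\lesssim1$. Also $d-f=o(S)$ everywhere. The Cauchy–Schwarz inequality completes the proof. ∎

Normalized ground states therefore have $\|\Psi\|_+\lesssim1$. Applying the lemma to the eigenfunctions in $P$ gives $\|Pf\|_+\lesssim\|e^{-d}f\|_{H^{-1}}$.

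## Appendix B: Proof of Theorem 1

We work on the line. The hypothesis gives $N\ge e^{(1/2+c)S}$, where $c$ may now depend on $\epsilon$.

### 1. Excited atoms under the barriers

Write $\mathcal H=h_{{\rm H},1}+\delta V+\mathcal H_{2,\dots,N}$, where

$$\delta V=\sum_\xi g_\xi1^{(1)}_\xi\Big[\frac1N\sum_{i\ge2}1^{(i)}_\xi\delta(x_1-x_i)-\rho_\xi(x_1)\Big].$$

Let $Z$ be the sum over $\xi$ of the $H^{-1}$ norms of the brackets. It is a function of the positions and spins of particles $2,\dots,N$, and $Z\le C$. Because $H^1(\mathbb R)$ is an algebra,

$$|\langle A,\delta V B\rangle|\le C\|A\|_-\|ZB\|_+\lesssim\|A\|_-\big(\|ZB\|+\|Q_1B\|_+\big).\tag{B1}$$

The same holds with unweighted $H^1$ norms.

**Lemma 3.** *For symmetric $\Phi$,*

$$\|Z\Phi\|^2+\|Q_1\Phi\|_{H^1}^2\le \frac CN\langle\Phi,(\mathcal H+C\omega^{1/2})\Phi\rangle.\tag{B2}$$

*The ground state satisfies $\|Q_1\Psi\|_+\lesssim N^{-1/2}$.*

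*Proof.* Each Fourier component of $\psi_\xi^\dagger\psi_\xi-N\rho_\xi$ differs from that of $\mathcal D_\xi$ by terms containing $a$ or $a^\dagger$. Acting on $\Phi$, these have norm at most $C\sqrt N\|(\mathcal N+1)^{1/2}\Phi\|$.

Integrate the squares over the wave number $q$ with weight $(1+q^2)^{-1}$, and use Plancherel's theorem. Omitting particle 1 changes $Z$ only by $O(1/N)$, so

$$\langle Z^2\rangle\le \frac C{N^2}\sum_\xi\int\langle\mathcal D_\xi^2\rangle+\frac CN\langle\mathcal N+1\rangle.$$

Also $\|Q_1\Phi\|^2_{H^1}\le C\langle K\rangle/N$. Lemma 1 now gives (B2).

For the ground state, $(\mathcal H-\mathcal E_N)Q_1\Psi=P_1\delta V\Psi-\delta VP_1\Psi$. Apply the unweighted form of (B1) to the first term and the weighted form to the second. Lemma 2 then gives $\|Q_1\Psi\|_+\lesssim\|Z\Psi\|+\|Q_1\Psi\|_{H^1}\lesssim N^{-1/2}$. ∎

### 2. The low band

We use local orbitals in the manner of Helffer and Sjöstrand [18]. Let $w_j$ be the real normalized ground state of $h_{\rm H}$ on $\tilde\Omega_j$, with eigenvalue $\epsilon_j\ge0$. Let $\mathcal B=\{j:\epsilon_j<E_*\}$, a set of $O(\omega^{1/2})$ wells.

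For $j\in\mathcal B$, the proof of Lemma 2 applies on $\tilde\Omega_j$ with $d$ replaced by the distance from $z_j$. The residual $(h_{\rm H}-\epsilon_j)w_j$ on the line sits at $\partial\tilde\Omega_j$, beyond the nodes of $\cos kx$. It is therefore $\tilde O(e^{-(1/2+c)S})$ in $H^{-1}$, and

$$\|Qw_j\|_{H^1}\lesssim e^{-(1/2+c)S}.\tag{B3}$$

Conversely, let $f$ be a normalized eigenfunction with eigenvalue $E<E_*$. Cut it with a partition of unity that switches within $1/\omega$ of the nodes. The pieces solve the cell equations up to a total error $\tilde O(e^{-S/2})$. The gap in each cell then gives, in $H^1$,

$$f=\sum_{j\in\mathcal B}c_jw_j+\tilde O(e^{-S/2}),\qquad|(\epsilon_j-E)c_j|\lesssim e^{-S/2}.\tag{B4}$$

Distinct $w_j$ overlap by $\tilde O(e^{-S})$. Hence $P=\sum_{j\in\mathcal B}|w_j\rangle\langle w_j|+\tilde O(e^{-S/2})$.

Apply (B4) to $\phi$ and put $\nu_j=\int_{\Omega_j}|\phi|^2$. On $\tilde\Omega_j$ we get $\rho_\xi=\nu_jw_{j,\xi}^2+O(e^{-cS})$, so that

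$$\epsilon_j+\mu=e_j+(1+o(1))NE_C\nu_j+o(1).$$

The wells with $\epsilon_j>1$ carry total weight $\tilde O(e^{-S})$. With $\mu'=\mu-e$, Eq. (A1) gives

$$(1+o(1))NE_C\nu_j=(\mu'-z_j^2/2)_++O(1),\tag{B5}$$

with negligible weight where $z_j^2/2>\mu'+C$. Normalization fixes $\mu'\asymp\omega^{1/3}$ and yields

$$\nu_j=\frac3{2M_*}\Big(1-\frac{4j^2}{M_*^2}\Big)_++o(M_*^{-1}).\tag{B6}$$

Fix $\zeta<1$ and two adjacent wells $j,j+1$ with indices in $[-\zeta M_*/2,\zeta M_*/2]$. Both lie in $\mathcal B$ and have weight at least $c/M_*$. Let $\chi$ rise smoothly and monotonically from 0 to 1 within $1/\omega$ of the node between them. Define

$$J=\langle w_{j+1},[h,\chi]w_j\rangle=\tfrac12\int\chi'\,(w_j\cdot w_{j+1}'-w_j'\cdot w_{j+1})=\tilde O(e^{-S}).$$

**Lemma 4.** *There is a projector $\Pi\le P$ such that $X=\Pi+Q\chi Q$ and $R=X-\chi$ satisfy, for $|t|\le\pi$,*

$$\|Rf\|_-\lesssim e^{-S}\|f\|_+,\qquad\|e^{-itX}f\|_+\lesssim\|f\|_+,\tag{B7}$$

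$$\mathcal J:=\Pi h_{\rm H}(P-\Pi)=-J\,P|w_{j+1}\rangle\langle w_j|P+\tilde O(e^{-(1+c)S}).\tag{B8}$$

*Proof.* For $E\le E_*-1$, Lemma 2 shows that $e^d(h_{\rm H}-E)^{-1}Qe^{-d}$ maps $H^{-1}$ to $H^1$ with norm $\lesssim1$. So does its adjoint.

For a normalized eigenfunction $f$ in $P$ we have $Q\chi f=(h_{\rm H}-E)^{-1}Q[h,\chi]f$ and $\|e^{-d}[h,\chi]f\|\lesssim e^{-S}$. Hence $\|Q\chi f\|_-\lesssim e^{-S}$.

It follows that $P\chi P-(P\chi P)^2=P\chi Q\chi P=\tilde O(e^{-S})$. The spectral projector $\Pi$ of $P\chi P$ above $\frac12$ thus equals $P\chi P+\tilde O(e^{-S})$. The first bound in (B7) follows from

$$R=(\Pi-P\chi P)-P\chi Q-Q\chi P.$$

This formula also gives $\|Rf\|_+\lesssim\|f\|$. The second bound then follows from Duhamel's formula,

$$e^{-itX}=e^{-it\chi}-i\int_0^te^{-i(t-t')\chi}Re^{-it'X}dt'.$$

For (B8), multiply $[h_{\rm H},P\chi P]=P[h,\chi]P$ by $\Pi$ on the left and by $P-\Pi$ on the right. Since $\Pi$ commutes with $P\chi P$,

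$$\mathcal J=-\Pi[h,\chi](P-\Pi)+\tilde O(e^{-S}\|\mathcal J\|).$$

By (B3) and the decay of $w_l$, the vector $\Pi w_l$ equals $w_l$ for $l>j$ and $0$ for $l\le j$, up to $\tilde O(e^{-(1/2+c)S})$ in $H^1$. On the support of $\chi'$, only $w_j$ and $w_{j+1}$ are nonzero, and both are $\tilde O(e^{-S/2})$. Taking matrix elements between the $w_l$ proves (B8). ∎

**Lemma 5.** *Under the assumption of Theorem 1, $|J|\ge e^{-S-o(S)}$.*

*Proof.* Write the equation for $w_j$ as $w''=\mathsf Mw$. Here $\mathsf M=\mathsf M_0+O(\omega)$ with $\mathsf M_0=2D[\mathsf v-v(0)]$. For a large constant $C_1$, we have $\mathsf M>0$ from $z_j+C_1\omega^{-1/2}$ to the right end of $\tilde\Omega_j$.

In this range $w_j'=-\mathsf Aw_j$, where the symmetric matrix $\mathsf A$ solves $\mathsf A'=\mathsf A^2-\mathsf M$. Its quadratic form at $x$ is the minimum of $\int_x(|f'|^2+f\cdot\mathsf Mf)$, for given $f(x)$ and with $f=0$ at the right end.

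Bracket this minimum by imposing a free or a Dirichlet end at $x+\Lambda/\omega$. For constant coefficients, the results differ from $\sqrt{\mathsf M_0}$ by at most $\omega/\Lambda$. Letting first $\omega$ and then $\Lambda$ grow gives $\mathsf A=\sqrt{\mathsf M_0}+o(\omega)$, uniformly up to $\pi/8k$ beyond the node.

*Amplitude.* At the starting point, the harmonic approximation gives $|w_j|\asymp\omega^{1/4}$. It also shows that the angle $\vartheta$ between $w_j$ and the lower eigenvector of $\mathsf v$ is $o(1)$. This angle obeys

$$\vartheta'=-\Gamma_0\sin\vartheta\cos\vartheta+o(\omega),$$

where $\Gamma_0$ is the splitting of $\sqrt{\mathsf M_0}$. Up to any fixed distance before the node we have $\Gamma_0\ge c\omega$, so $\vartheta$ stays $o(1)$ and $(\ln|w_j|)'=-d'+o(\omega)$. On the remaining stretch $\mathsf A=O(\omega)$. Thus $|w_j|=e^{-S/2+o(S)}$ on the support of $\chi'$.

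*Spin flip.* Let $y$ be the coordinate measured from the node. Use the eigenbasis of $\sigma_x$, with index 1 for the spin favored in well $j$. Then

$$\mathsf M_{22}-\mathsf M_{11}=-4D\sin ky,\qquad\mathsf M_{12}=2D\gamma_1\sin^2ky-\tilde\delta+O(e^{-cS}).$$

The traceless parts obey the linear equation $(\mathsf A^0)'=(\mathrm{tr}\,\mathsf A)\mathsf A^0-\mathsf M^0$, with $\mathrm{tr}\,\mathsf A\asymp\omega$. Integrate it leftward from $y=\pi/8k$. For a small fixed $y_0$, we obtain on $[-y_0,1/\omega]$

$$\Gamma:=\mathsf A_{22}-\mathsf A_{11}=-q_1\omega y+O(1),$$

$$\mathsf A_{12}=q_2\gamma_1\omega(y^2+\omega^{-2})-q_3\tilde\delta/\omega+O(e^{-cS}),$$

with functions $c\le q_i\le C$.

The ratio $r=w_{j,2}/w_{j,1}$ solves $r'=-\Gamma r-\mathsf A_{12}(1-r^2)$. Therefore

$$r(y)=r(-y_0)\,e^{-\int_{-y_0}^y\Gamma}-\int_{-y_0}^y\mathsf A_{12}(1-r^2)\,e^{-\int_{y'}^y\Gamma}\,dy' .$$

The alignment shown above gives $|r(-y_0)|\le\frac18$. The integral is $O(y_0)$ as long as $|r|\le1$, so $|r|\le\frac12$ throughout.

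For $|y|\le1/\omega$, the first term is exponentially small, and the kernel lies between $ce^{-C\omega y'^2}$ and $Ce^{-c\omega y'^2}$. If $u_\uparrow\ne u_\downarrow$, then $\gamma_1$ stays away from zero and $-r/\gamma_1\asymp\omega^{-1/2}$. Otherwise $\gamma_1=0$ and $r/\tilde\delta\asymp\omega^{-3/2}$.

The mirror argument gives $w'_{j+1}=\tilde{\mathsf A}w_{j+1}$ and $w_{j+1}\propto(\tilde r,1)$, where $\tilde r$ has the sign of $r$. With $\mathsf B=\mathsf A+\tilde{\mathsf A}$, the Wronskian in $J$ equals

$$w_{j,1}\,w_{j+1,2}\,\big[\mathsf B_{11}\tilde r+\mathsf B_{22}r+\mathsf B_{12}(1+r\tilde r)\big].$$

The first two terms in the bracket have a common sign and size at least $c\omega^{-1/2}$. The third is $O(1/\omega)$. This proves the claim. ∎

We choose the signs of the $w_j$ so that every $J$ is positive.

### 3. Phase locking

Let $b_j$ annihilate the orbital $Pw_j$. Define self-adjoint operators $\mathsf c$ and $\mathsf s$, of norm $\lesssim1$, by

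$$\mathsf c+i\mathsf s=\frac{b_{j+1}^\dagger b_j}{N\sqrt{\nu_j\nu_{j+1}}}.$$

The formula for $P$ after (B4) gives $\sum_\xi\int_{\Omega_j}\mathcal D_\xi=b_j^\dagger b_j-N\nu_j+\tilde O(Ne^{-S/2})$. Also, $\mathsf c^2+\mathsf s^2$ equals $b_j^\dagger b_jb_{j+1}^\dagger b_{j+1}/(N^2\nu_j\nu_{j+1})$ up to $\tilde O(1/N)$. Lemma 1 therefore implies

$$\|(b_j^\dagger b_j/N-\nu_j)\Psi\|+\|(\mathsf c^2+\mathsf s^2-1)\Psi\|\le e^{-cS}.\tag{B9}$$

For $Y\in\{\mathsf s,-\mathsf s,-\mathsf c\}$ and $|t|\le\pi$, consider the unnormalized trial states

$$\Psi_t=e^{-it\,d\Gamma(X)}(1+Y)\Psi .$$

They describe a measurement followed by feedback, a construction used for a different purpose in Ref. [19].

*Cost of the measurement.* We have $Y=d\Gamma(A)/N$ with $A=PAP$ and $\|A\|\lesssim1$. The double commutator $[Y,[H,Y]]$ carries a factor $N^{-2}$. It contains $N$ one-body terms and fewer than $N^2$ pair terms of coupling $O(1/N)$. Without these prefactors, each term has expectation $\lesssim1$, because $\|\Psi\|_{H^1}\lesssim1$ and $P$ maps $L^2$ to $H^1$ with norm $\lesssim1$. Thus

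$$\langle\Psi_0,(\mathcal H-\mathcal E_N)\Psi_0\rangle=\tfrac12\langle\Psi,[Y,[H,Y]]\Psi\rangle\lesssim1/N.\tag{B10}$$

*Gain from the rotation.* We have $Q_1Y=N^{-1}\sum_{i\ge2}A_iQ_1$ and $[X,Q]=0$. Lemmas 3 and 4 then give $\|Q_1\Psi_t\|_+\lesssim N^{-1/2}$ and $\|\Psi_t\|_+\lesssim1$. Since $\chi$ commutes with $\delta V$,

$$\frac d{dt}\langle\Psi_t,\mathcal H\Psi_t\rangle=iN\big\langle\Psi_t,\big([\Pi,h_{\rm H}]+Q[\chi,h]Q+[R,\delta V]\big)\Psi_t\big\rangle,$$

where the one-body operators act on particle 1.

The second term contributes $\tilde O(e^{-S})$. By (B1) and (B7), the third contributes at most $\tilde O(Ne^{-S})(\|Z\Psi_t\|+N^{-1/2})$. Using only $Z\le C$ and (B8), the whole derivative is $\tilde O(Ne^{-S})$. Equation (B2) then gives $\|Z\Psi_t\|^2\lesssim1/N+e^{-S}$. The last two terms are therefore $\tilde O(Ne^{-(1+c)S})$.

The first term integrates exactly to $2\,\mathrm{Re}\,(e^{it}-1)\langle\Psi_0,d\Gamma(\mathcal J)\Psi_0\rangle$.

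Now use $\langle\Psi_t,(\mathcal H-\mathcal E_N)\Psi_t\rangle\ge0$ and divide by $2NJ\sqrt{\nu_j\nu_{j+1}}$. By (B8), (B10) and Lemma 5,

$$\big\langle\Psi,(1+Y)\big[(1-\cos t)\,\mathsf c+\sin t\,\mathsf s\big](1+Y)\Psi\big\rangle\ge-\tilde O\big(e^SN^{-2}+e^{-cS}\big).\tag{B11}$$

Below the threshold, the right side is at least $-e^{-c_1S}$ for some $c_1>0$.

*Conclusion.* Add (B11) for $(Y,t)=(-\mathsf s,t_0)$ and $(\mathsf s,-t_0)$. This gives

$$4\sin t_0\,\langle\mathsf s^2\rangle\lesssim t_0^2+e^{-c_1S}.$$

With $t_0=e^{-c_1S/2}$, we find that $\langle\mathsf s^2\rangle$ is exponentially small in $S$. By (B9), so is $\|(\mathsf c^2-1)\Psi\|$.

Next take $(Y,t)=(-\mathsf c,\pi)$ and use the identity

$$\mathsf c(1-\mathsf c)^2=2(\mathsf c-1)+(\mathsf c-2)(\mathsf c^2-1).$$

It follows that $\langle\mathsf c\rangle\ge1-e^{-cS}$.

Together with (B9), this shows that the vectors $b_j\Psi/\sqrt{N\nu_j}$ of adjacent wells differ by at most $e^{-cS}$. There are only $O(M_*)$ bonds, so all these vectors agree up to $o(1)$. The normalized orbital proportional to $\sum_{|j|\le\zeta M_*/2}\sqrt{\nu_j}\,Pw_j$ therefore holds the fraction $\sum_{|j|\le\zeta M_*/2}\nu_j-o(1)$ of the atoms. Letting $\zeta\to1$ in (B6) proves $F\to0$. ∎

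## Appendix C: Proof of Theorem 2

### 1. The charging energy

Let $E_j(m)$ and $\Phi_{j,m}$ be the ground-state energy and the ground state of $m$ atoms in $\Omega_j$, with couplings $g_\xi/N$.

**Lemma 6.** *Let $|z_j|\le C\omega^{1/4}$ and $1\le n\le N-1$. For $|m-n|\le1$, the state $\Phi_{j,m}$ has a spectral gap of at least $c\omega$, and $\|\Phi_{j,m}-\phi^{\otimes m}\|^2\le C\omega^{-1/2}$ for a suitable phase. Uniformly in $j$, $n$ and $N$,*

$$E_j(n+1)+E_j(n-1)-2E_j(n)=(1+o(1))E_C.\tag{C1}$$

*Proof.* Drop the index $j$ and put $\|A\|_K^2=\langle A,(K+\omega)A\rangle$. Lemma 1 and (A2) give $\mathcal E_m=O(\omega^{1/2})$ and $\langle K\rangle\le C\omega^{1/2}$.

The kernel of $K$ is spanned by $\phi^{\otimes m}$, and its gap is $(1+o(1))\omega$. The gap of $\mathcal H$ follows by the min–max principle. We also obtain

$$\|\Phi_m-\phi^{\otimes m}\|_K\le C\omega^{1/4},\qquad\mathcal H-\mathcal E_n\ge c(K+\omega)\ \text{ on }\Phi_m^\perp.\tag{C2}$$

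Take $\phi$ real and let $b$ annihilate it. Since $[b,K]=0$, the commutator $G=[b,\mathcal H]$ is

$$G=U(b^\dagger b-n)b+\sum_\xi\frac{g_\xi}N\int\big[\phi\,\psi^\dagger a^2+2\phi^2\psi^\dagger ba+\phi^3(a^\dagger b^2-na)\big]_\xi .$$

On sectors with at most $n+1$ atoms, each term has matrix elements bounded by

$$C\nu\omega^{1/2}\|(\mathcal N+1)^{1/2}A\|\,\omega^{-1/2}\|B\|_K .$$

For $\phi\,\psi^\dagger a^2$, this is (A3) with $A(x)=\phi(x)\psi(x)A$. For the other terms, use $\|\phi\|^2_\infty\le C\omega^{1/2}$, $\|b\|^2\le n+1$ and $|b^\dagger b-n|\le\mathcal N+1$. Hence

$$|\langle A,GB\rangle|\le C\nu\omega^{-1/2}\|A\|_K\|B\|_K.\tag{C3}$$

Let $\Xi$ be the part of $b^\dagger\Phi_n$ orthogonal to $\Phi_{n+1}$. Then

$$\langle\Xi,(\mathcal H-\mathcal E_n)\Xi\rangle=\langle\Xi,G^\dagger\Phi_n\rangle .$$

Equations (C2) and (C3) give $\|\Xi\|_K\le C\nu$. Consequently

$$r_+:=\langle b^\dagger\Phi_n,(\mathcal H-\mathcal E_{n+1})b^\dagger\Phi_n\rangle=O(\nu^2).$$

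The same argument gives $r_-:=\langle b\Phi_n,(\mathcal H-\mathcal E_{n-1})b\Phi_n\rangle=O(\nu^2)$.

With expectations in $\Phi_n$ and $\bar n=\langle b^\dagger b\rangle$, we have the exact identities

$$\bar n(\mathcal E_{n-1}-\mathcal E_n)+r_-=-\langle b^\dagger G\rangle,$$

$$(\bar n+1)(\mathcal E_{n+1}-\mathcal E_n)+r_+=\langle b^\dagger G\rangle+\langle[b,G^\dagger]\rangle .$$

They combine to the sum rule

$$(\bar n+1)(\mathcal E_{n+1}+\mathcal E_{n-1}-2\mathcal E_n)=\langle[b,G^\dagger]\rangle-\frac{\langle b^\dagger G\rangle}{\bar n}-r_+-\frac{\bar n+1}{\bar n}r_- .$$

Since $\langle\mathcal N\rangle\le C\omega^{-1/2}$, we have $\bar n=n+O(\omega^{-1/2})$ and

$$\langle[b,G^\dagger]\rangle=\sum_\xi\frac{g_\xi}N\int\phi_\xi^2\big(2\langle\psi_\xi^\dagger\psi_\xi\rangle-n\phi_\xi^2\big)=nU+O(\nu\omega^{1/4}).$$

Replacing $\Phi_n$ by $\phi^{\otimes n}$ with the help of (C2) and (C3) gives $\langle b^\dagger G\rangle=-nU+O(\nu\sqrt n\,\omega^{1/4})$.

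The second difference of $\mathcal E_m$ is therefore $U+O(\omega^{1/4}/N)=(1+o(1))E_C$. It equals that of $E_j(m)$, since the two differ by an affine function of $m$. ∎

### 2. Freezing of the well populations

Impose Neumann conditions at all nodes. This enlarges the form domain without changing the form, and it decouples the cells. Call the resulting operator $H_0$. Its lowest eigenvalue $E_{\min}$ is the minimum of $\sum_jE_j(l_j)$ over configurations $\vec l$ with $\sum_jl_j=N$.

Take a ground state of $H_0$. In each coordinate, multiply it by a cutoff that vanishes at the nodes and equals 1 beyond distance $1/\omega$ from them. By Lemma 2, the loss of squared norm and the localization energy are both $\tilde O(Ne^{-S})$. The result is a trial state for $H$, so

$$\langle\Psi,(H_0-E_{\min})\Psi\rangle\lesssim Ne^{-S}.\tag{C4}$$

The weight of $\Psi$ above the energy $E_{\min}+E_C/3$ is thus $\tilde O(N^2e^{-S})$. This tends to zero in both parts of the theorem.

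Call a configuration *low* if its energy is at most $E_{\min}+E_C/3$. Removing an atom from cell $j$ lowers the energy by at least $e_j$, which for $j\ne0$ is at least $e+(|z_j|-\pi/2k)^2/2$. By (C1), adding it to the central cell costs at most $e+C\omega^{1/2}$. Low configurations therefore occupy only cells with $|z_j|\le C\omega^{1/4}$.

Excitations inside these cells cost at least $c\omega$. Up to $o(1)$ in norm, $\Psi$ is thus a superposition of the products $\bigotimes_j\Phi_{j,l_j}$ over low configurations.

Suppose two low configurations have $l'_j\ge l_j+2$. Then $l'_i\le l_i-1$ for some $i$. Move one atom from $i$ to $j$ in $\vec l$, and one from $j$ to $i$ in $\vec l'$. By (C1), the sum of the two energies drops by at least $(1-o(1))E_C$. It would then lie below $2E_{\min}$, which is impossible.

Hence there are integers $m_j$ with $l_j\in\{m_j,m_j+1\}$ in all low configurations.

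By convexity, a minimizing configuration has a chemical potential lying between all removal energies and all addition energies. In case (a) we have $E_C\le1$. Equations (A1) and (C1) then give (B5), and hence (B6), with $\nu_j=m_j/N$.

### 3. Natural occupations

Let $\phi_j$ be the Hartree orbital of $\Omega_j$ for $\max(m_j,1)$ atoms, and let $b_j$ now annihilate $\phi_j$. Replace each $\Phi_{j,l_j}$ by $\phi_j^{\otimes l_j}$.

Different configurations remain orthogonal, and only $O(\omega^{1/4})$ cells are involved. By Lemma 6, the state changes by $O(\omega^{-1/8})$ in norm. The RDM therefore changes by $o(N)$ in trace norm.

In the new state $\tilde\Psi$, the two possible populations of cell $j$ define a spin one-half $\vec s_j$. For $i\ne j$,

$$\langle b_i^\dagger b_j\rangle=\sqrt{(m_i+1)(m_j+1)}\,\langle s_i^+s_j^-\rangle .$$

For a unit vector $(f_j)$, put $t_j=|f_j|\sqrt{m_j+1}$ and $\vec\Sigma=\sum_jt_j\vec s_j$. Absorbing the phases of the $f_j$ into the spins gives

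$$\Big\|\sum_jf_jb_j\tilde\Psi\Big\|^2=\langle\Sigma_x^2+\Sigma_y^2\rangle+\frac12\sum_j|f_j|^2m_j+O(1).\tag{C5}$$

The first term is bounded as for hard-core bosons [20]. Since $\vec s_i\cdot\vec s_j\le\frac14$ for $i\ne j$,

$$\langle\Sigma_x^2+\Sigma_y^2\rangle\le\frac14\Big(\sum_jt_j\Big)^2+\frac12\sum_jt_j^2 .$$

In case (a), $(\sum_jt_j)^2\le\sum_j(m_j+1)=N+o(N)$ and $\max_jm_j=o(N)$. Hence $n_1\le N/4+o(N)$.

The first term of (C5) is also nonnegative. The RDM of $\tilde\Psi$ is therefore at least $\frac12\mathrm{diag}(m_j)-O(1)$, while its diagonal is $m_j+O(1)$. The min–max principle and Ky Fan's inequality place $\sum_{i>\zeta M_*}n_i$ between one half of $\sum_{|j|>\zeta M_*/2}m_j$ and the whole of it, up to $o(N)$. By (B6), this last sum is $\frac N2(1-\zeta)^2(2+\zeta)+o(N)$, which proves (9).

If only $o(M_*)$ cells take two values, the off-diagonal part of the RDM has trace norm $o(N)$. This gives the refinement stated in Sec. IV.

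In case (b), the right side of (C4) tends to zero and $E_C\to\infty$. By (A1) and (C1), the surviving configurations place one atom in each of the $N$ innermost cells. For even $N$, the last atom may be in a superposition of two mirror cells. In either case $\Psi$ approaches a state with $N$ orthonormal, singly occupied orbitals. ∎
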